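\documentclass{amsart}
\usepackage{amssymb}

\title{A short proof of the $q$-Weyl formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\coweight{\Lambda^{\vee}}
\def\coroot{L^{\vee}}
\def\Z{\mathbb{Z}}
\def\cdes{\mathrm{cdes}}
\def\cmaj{\mathrm{cmaj}}
\def\des{\mathrm{des}}

\begin{document}

\begin{abstract}
Lam and Postnikov computed the joint distribution of the circular
descent number and the circular major map on a Weyl group, obtaining a
$q$-analogue of Weyl's formula for its order. We prove their identity
by summing one series over the coweight lattice in two ways. The proof
is uniform and uses only elementary facts about finite root systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be the Weyl group of an irreducible crystallographic root
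system of rank $r$, whose highest root has coefficients
$a_1,\dots,a_r$. In their work on alcoved polytopes, Lam and
Postnikov~\cite{LP} attached to each $w\in W$ an integer $\cdes(w)$ and
a class $\cmaj(w)$ in the quotient $\coweight/\coroot$ of the coweight
lattice by the coroot lattice. Their main identity
\cite[Theorem~10.1]{LP} is
\[
\sum_{w\in W} q^{\cdes(w)}\,e^{\cmaj(w)}
=\Bigl(\sum_{x\in\coweight/\coroot}e^x\Bigr)\cdot
A_r(q)\cdot[a_1]_q\cdots[a_r]_q ,
\]
where $A_r(q)$ is the Eulerian polynomial. It specializes to Weyl's
formula $|W|=f\,r!\,a_1\cdots a_r$, where $f=|\coweight/\coroot|$.

The proof in~\cite{LP} constructs a subgroup $C\subset W$, shows that
$\cdes$ is constant on its double cosets, and finds how $\cmaj$
transforms under it. It then interprets the distribution of $\cdes$ by
volumes of generalized hypersimplices, and reduces these to the known
volumes of ordinary hypersimplices.

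We replace all of these steps by one count. We give each coweight
$\lambda$ a positive integer size $N(\lambda)$ and consider the series
$\sum_\lambda q^{N(\lambda)}e^\lambda$. Sorting coweights into Weyl
chambers produces the left side of the identity. The right side appears
because every coset of $\coroot$ has exactly $n^r$ elements of size at
most $n$. The complete argument is in
Sections~\ref{sec:N}--\ref{sec:main}. It does not use alcoves, volumes,
the affine Weyl group, the group $C$, or any result of~\cite{LP}.

The closest earlier arguments are two lattice point counts.
Yoshinaga~\cite[Theorem~4.8]{Yos} proved a Worpitzky identity for root
systems, later extended by Ashraf, Tran and Yoshinaga~\cite{ATY}. In
generating function form it gives the distribution of $\cdes$ alone. That
route partitions the fundamental parallelepiped into half-open alcoves,
shows that $\cdes$ is well defined on alcoves up to translation, and
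uses an $f$-to-one correspondence between $W$ and the alcoves of the
parallelepiped. It counts modulo $n\coweight$ and does not record
$\cmaj$. Cellini~\cite{Cel} used coset representatives in the affine
Weyl group to obtain an identity for cyclic descents
(see~\cite[Section~3]{Ful}). Her identity amounts to our count for the
single coset $\coroot$, and Fulman~\cite{Ful} expressed its terms in
type $A$ through cyclic descents and the major index. A related
partition of the torus $V/\coroot$ is due to Dilks, Petersen and
Stembridge~\cite[Section~3]{DPS}.

The two tools we use are classical, and we prove both. The bijection in
Lemma~\ref{lem:sort} is the root system form of the basic lemma on
$P$-partitions; see \cite[Section~3.15]{EC1} and~\cite{Rei}. Breaking
ties by a small multiple of $\rho$ is a standard device, used also in
\cite{LP,Yos}. Lemma~\ref{lem:reduce} describes the Voronoi cell of the
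coroot lattice; compare \cite[Chapter~21]{CS} and \cite[Section~4]{LP}.
Our contribution is to combine them modulo $n\coroot$, over all cosets
at once, so that both statistics come out of the same sum.

\section{Root system conventions}

Let $\Phi$ be a reduced irreducible crystallographic root system
spanning a Euclidean space $V$ of dimension $r\ge1$. Fix simple roots
$\alpha_1,\dots,\alpha_r$, and write the highest root as
$\theta=a_1\alpha_1+\cdots+a_r\alpha_r$. Put $\alpha_0=-\theta$ and
$a_0=1$. The coroots $\alpha^\vee=2\alpha/(\alpha,\alpha)$ generate the
lattice $\coroot$. The basis $\omega_1,\dots,\omega_r$ dual to the simple
roots generates the $W$-stable lattice $\coweight\supset\coroot$. Let
$\coweight_+$ be the set of nonnegative integer combinations of the
$\omega_i$. We call $y\in V$ \emph{strictly dominant} if
$(y,\alpha_i)>0$ for $i=1,\dots,r$.

We need three facts from \cite[Sections~10.3, 10.4 and~9.4]{Hum}.
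\begin{enumerate}
\item[(R1)] If $x\in V$ is orthogonal to no root, then $w^{-1}x$ is
strictly dominant for exactly one $w\in W$.
\item[(R2)] For each root $\alpha$, the difference $\theta-\alpha$ is a
nonnegative combination of simple roots.
\item[(R3)] The sum of two coroots with negative inner product is a
coroot or zero.
\end{enumerate}
Also, $W$ acts trivially on $\coweight/\coroot$, since the reflection in
$\alpha$ sends $\lambda$ to $\lambda-(\lambda,\alpha)\alpha^\vee$.

For $w\in W$ and $0\le i\le r$, let $d_i(w)$ be $1$ if the root
$w\alpha_i$ is negative and $0$ otherwise. Following~\cite{LP}, set
\[
\cdes(w)=\sum_{i=0}^r a_i\,d_i(w),\qquad
\delta_w=\sum_{i=1}^r d_i(w)\,\omega_i,\qquad
\cmaj(w)=\delta_w+\coroot .
\]
In~\cite{LP} the class $\cmaj(w)$ is also viewed as an element of a
group $C\simeq\coweight/\coroot$. We return to this identification in
Section~\ref{sec:C}.

\section{The statistic $N$}\label{sec:N}

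For $x\in V$ put $\|x\|=\max_{\alpha\in\Phi}(x,\alpha)$. This is a
$W$-invariant norm, and (R2) gives $\|y\|=(y,\theta)$ for strictly
dominant $y$. Let $\rho=\omega_1+\cdots+\omega_r$ and
$p=\rho/(a_0+\cdots+a_r)$. By (R2),
\begin{equation}\label{eq:p}
0<(p,\alpha)<1\ \text{ for }\alpha>0,\qquad
-1<(p,\alpha)<0\ \text{ for }\alpha<0 .
\end{equation}
So if $\lambda\in\coweight$, then $(\lambda+p,\alpha)$ is not an integer
for any root $\alpha$. Define the positive integer
\[
N(\lambda)=\bigl\lceil\,\|\lambda+p\|\,\bigr\rceil .
\]

\begin{lemma}\label{lem:sort}
Each $\lambda\in\coweight$ can be written uniquely as
$\lambda=w(\delta_w+\mu)$ with $w\in W$ and $\mu\in\coweight_+$.
Moreover, $N(\lambda)=\cdes(w)+(\mu,\theta)$.
\end{lemma}

\begin{proof}
For $w\in W$ put $y=w^{-1}(\lambda+p)$. Then
\[
(y,\alpha_i)=(w^{-1}\lambda,\alpha_i)+(p,w\alpha_i).
\]
The first term on the right is an integer, so by~\eqref{eq:p} the sum is
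positive exactly when $(w^{-1}\lambda,\alpha_i)\ge d_i(w)$. Thus $y$ is
strictly dominant if and only if $\mu=w^{-1}\lambda-\delta_w$ lies in
$\coweight_+$. By (R1), this happens for exactly one $w$. For that $w$,
\[
\|\lambda+p\|=(y,\theta)
=(\mu,\theta)+\sum_{i=1}^r a_i\,d_i(w)+(p,w\theta).
\]
Since $w\theta=-w\alpha_0$, the last term rounds up to $d_0(w)$
by~\eqref{eq:p}.
\end{proof}

\section{Reduction modulo the coroot lattice}\label{sec:reduce}

\begin{lemma}\label{lem:reduce}
Let $n$ be a positive integer, and let $x\in V$ satisfy
$(x,\alpha)\notin\Z$ for all $\alpha\in\Phi$. Then $x+n\coroot$ contains
exactly one point $y$ with $\|y\|<n$.
\end{lemma}

\begin{proof}
Choose $y\in x+n\coroot$ of least Euclidean length $|y|$. For every root
$\alpha$,
\[
0\le|y-n\alpha^\vee|^2-|y|^2=n\,|\alpha^\vee|^2\,\bigl(n-(y,\alpha)\bigr).
\]
As $(y,\alpha)$ is not an integer, we get $\|y\|<n$.

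If there were two such points, their difference would be $n\gamma$ with
$0\ne\gamma\in\coroot$ and $\|\gamma\|<2$. Write
$\gamma=\beta_1^\vee+\cdots+\beta_k^\vee$ as a sum of as few coroots as
possible, with repetitions allowed. By (R3), no two summands have
negative inner product. Hence
$(\gamma,\beta_1)\ge(\beta_1^\vee,\beta_1)=2$, a contradiction.
\end{proof}

\section{The $q$-Weyl formula}\label{sec:main}

For $\lambda\in\coweight$, let $e^\lambda$ be the element of the group
ring $\Z[\coweight/\coroot]$ given by the class of $\lambda$. Let
$\sigma$ be the sum of the $f$ distinct elements $e^\lambda$, so that
$\sigma e^\lambda=\sigma$. Write $[a]_q=(1-q^a)/(1-q)$. The Eulerian
polynomial is
\begin{equation}\label{eq:euler}
A_r(q)=(1-q)^{r+1}\sum_{n\ge1}n^rq^n .
\end{equation}
Its equivalent description by descents is recovered in
Section~\ref{sec:A}.

\begin{theorem}[Lam--Postnikov]\label{thm:main}
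In $\Z[q][\coweight/\coroot]$ we have
\[
\sum_{w\in W}q^{\cdes(w)}\,e^{\cmaj(w)}
=\sigma\cdot A_r(q)\cdot[a_1]_q\cdots[a_r]_q .
\]
Consequently
$\sum_{w\in W}q^{\cdes(w)}=f\cdot A_r(q)\cdot[a_1]_q\cdots[a_r]_q$.
\end{theorem}

\begin{proof}
We compute the formal power series
$S=\sum_{\lambda\in\coweight}q^{N(\lambda)}e^\lambda$ in two ways.

Apply Lemma~\ref{lem:reduce} to the points $x=\lambda+p$. It shows that
the coweights with $N(\lambda)\le n$ form a set of representatives for
$\coweight/n\coroot$. So each coset of $\coroot$ contains exactly
$|\coroot/n\coroot|=n^r$ of them. In particular $S$ is well defined, and
\begin{equation}\label{eq:first}
\frac{S}{1-q}=\sum_{n\ge1}q^n\sum_{N(\lambda)\le n}e^\lambda
=\sigma\sum_{n\ge1}n^rq^n=\frac{\sigma\,A_r(q)}{(1-q)^{r+1}} .
\end{equation}

Next use Lemma~\ref{lem:sort}. Since
$e^{w(\delta_w+\mu)}=e^{\cmaj(w)}e^\mu$ and $(\omega_i,\theta)=a_i$,
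summing over $w\in W$ and $\mu\in\coweight_+$ gives
\begin{equation}\label{eq:second}
S=\sum_{w\in W}q^{\cdes(w)}e^{\cmaj(w)}\cdot
\prod_{i=1}^r\frac1{1-q^{a_i}e^{\omega_i}} .
\end{equation}
Comparing \eqref{eq:first} with \eqref{eq:second}, we obtain
\[
\sum_{w\in W}q^{\cdes(w)}e^{\cmaj(w)}
=\sigma\,A_r(q)\prod_{i=1}^r\frac{1-q^{a_i}e^{\omega_i}}{1-q}.
\]
The factor $\sigma$ absorbs each $e^{\omega_i}$, which proves the first
identity. The second follows by sending every $e^\lambda$ to $1$.
\end{proof}

\begin{remark}
Weyl's formula was not assumed. It follows by putting $q=1$.
\end{remark}

\section{The group $C$}\label{sec:C}

The introduction of~\cite{LP} states the identity over a subgroup
$C\subset W$ instead of $\coweight/\coroot$. The two statements differ
only by a known isomorphism, which we derive here for completeness.

The \emph{alcoves} are the regions cut out by the hyperplanes
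$(x,\alpha)=k$, for $\alpha\in\Phi$ and $k\in\Z$. They are permuted by
$W$ and by translations in $\coweight$. Let $A_\circ$ be the alcove
containing $p$, and let $C$ consist of those $w\in W$ for which
$wA_\circ$ is a translate of $A_\circ$ by a coweight.

\begin{proposition}
For each $\lambda\in\coweight$ there is a unique $\bar b(\lambda)\in W$
such that $\bar b(\lambda)A_\circ=A_\circ+\lambda'$ for some
$\lambda'\in\lambda+\coroot$. The map $\bar b$ induces a group
isomorphism $\coweight/\coroot\to C$.
\end{proposition}

\begin{proof}
By (R1), the points $x$ with $\|x\|<1$ that lie on no hyperplane form the
disjoint union of the alcoves $wA_\circ$, $w\in W$. So
Lemma~\ref{lem:reduce} with $n=1$ shows that each alcove equals
$wA_\circ+\gamma$ for a unique pair $(w,\gamma)\in W\times\coroot$.
Applying this to $A_\circ+\lambda$ gives the first claim.

If $uA_\circ=A_\circ+\lambda$ and $vA_\circ=A_\circ+\mu$, then
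$uvA_\circ=A_\circ+\lambda+u\mu$, and $u\mu\in\mu+\coroot$. Hence
$\bar b$ is a homomorphism. Its image is $C$ by definition. Its kernel is
$\coroot$, since no nonzero translation preserves the bounded set
$A_\circ$.
\end{proof}

The $C$-valued circular major map of~\cite{LP} is
$w\mapsto\bar b(\delta_w)$. Applying $\bar b$ to Theorem~\ref{thm:main}
therefore gives the identity in $\Z[q][C]$, with $\sigma$ replaced by
$\sum_{c\in C}e^c$.

\section{Example: type $A$}\label{sec:A}

Take $\Phi=A_r$, with $\alpha_i=e_i-e_{i+1}$. Then $W=S_{r+1}$, every
$a_i$ equals $1$, and $f=r+1$. The number $\cdes(w)$ counts the descents
of the word $w_1\cdots w_{r+1}$ read around a circle, so it is unchanged
by rotating the word. Exactly one of the $r+1$ rotations ends in the
letter $r+1$. If $u\in S_r$ is the rest of that rotation, then
$\cdes(w)=\des(u)+1$. The second identity of Theorem~\ref{thm:main},
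divided by $r+1$, now reads
\[
\sum_{u\in S_r}q^{\des(u)+1}=A_r(q).
\]
Thus the agreement of~\eqref{eq:euler} with the definition of $A_r(q)$ by
descents is itself a case of the argument above.

\section{Example: type $C$}

Take $\Phi=C_r$, with $\alpha_i=e_i-e_{i+1}$ for $i<r$ and
$\alpha_r=2e_r$. Then $\coroot=\Z^r$ and $\|x\|=2\max_i|x_i|$.
Lemma~\ref{lem:reduce} becomes the statement that a cube of side $n$ is
a fundamental domain for $n\Z^r$. We have $a_i=2$ for $i<r$ and $a_r=1$.
The only fundamental coweight outside $\coroot$ is
$\omega_r=(\frac12,\dots,\frac12)$, so $\cmaj(w)$ records the sign of the
last letter of the signed permutation $w$. By Theorem~\ref{thm:main},
\[
\sum_{w_r>0}q^{\cdes(w)}=\sum_{w_r<0}q^{\cdes(w)}=(1+q)^{r-1}A_r(q).
\]

\begin{thebibliography}{ATY}

\bibitem[ATY]{ATY} A.~U.~Ashraf, T.~N.~Tran and M.~Yoshinaga,
Eulerian polynomials for subarrangements of Weyl arrangements,
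\emph{Adv. in Appl. Math.} \textbf{120} (2020); arXiv:1911.01650.

\bibitem[Cel]{Cel} P.~Cellini, A general commutative descent algebra,
\emph{J. Algebra} \textbf{175} (1995), 990--1014.

\bibitem[CS]{CS} J.~H.~Conway and N.~J.~A.~Sloane,
\emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem[DPS]{DPS} K.~Dilks, T.~K.~Petersen and J.~R.~Stembridge,
Affine descents and the Steinberg torus,
\emph{Adv. in Appl. Math.} \textbf{42} (2009); arXiv:0709.4291.

\bibitem[Ful]{Ful} J.~Fulman, Applications of the Brauer complex: card
shuffling, permutation statistics, and dynamical systems,
\emph{J. Algebra} \textbf{243} (2001); arXiv:math/0102105.

\bibitem[Hum]{Hum} J.~E.~Humphreys, \emph{Introduction to Lie Algebras
and Representation Theory}, Graduate Texts in Mathematics 9, Springer,
1972.

\bibitem[LP]{LP} T.~Lam and A.~Postnikov, Alcoved polytopes II, in
\emph{Lie Groups, Geometry, and Representation Theory}, Progr. Math. 326,
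Birkh\"auser, 2018; arXiv:1202.4015.

\bibitem[Rei]{Rei} V.~Reiner, Quotients of Coxeter complexes and
$P$-partitions, \emph{Mem. Amer. Math. Soc.} \textbf{95} (1992), no.~460.

\bibitem[EC1]{EC1} R.~P.~Stanley, \emph{Enumerative Combinatorics},
Vol.~1, 2nd ed., Cambridge University Press, 2012.

\bibitem[Yos]{Yos} M.~Yoshinaga, Worpitzky partitions for root systems
and characteristic quasi-polynomials, \emph{Tohoku Math. J.}
\textbf{70} (2018); arXiv:1501.04955.

\end{thebibliography}

\end{document}
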